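\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}
\newcommand{\step}[2]{\medskip\noindent\underline{Step #1}: \textit{#2}}

\begin{document}

\title[Trajectories of Zakharov-Kuznetsov solitons]{Sharp asymptotic stability and classification of the trajectories of Zakharov-Kuznetsov solitons}
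\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solitons of the Zakharov-Kuznetsov equation in dimensions two and three are known to be asymptotically stable, and their velocity is known to converge. We determine exactly which paths they can follow. Up to an error tending to zero, a curve is the trajectory of a soliton under a small $H^1$ perturbation if and only if its velocity is the sum of a square integrable function and of a longitudinal function of bounded variation with positive limit. In particular, a soliton can drift to infinity in a transverse direction. We also obtain the optimal rate of convergence in terms of the tail of the initial datum, and the optimal condition on the size of this tail for convergence to one fixed traveling wave. Moments of any order larger than one suffice, and the first moment does not.
\end{abstract}

\maketitle
\tableofcontents

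\section{Introduction}

This paper concerns the Zakharov-Kuznetsov (ZK) equation
\begin{equation}\label{ZK}
\pa_tu+\pa_1(\Delta u+u^2)=0,\qquad u(0)=u_0,
\end{equation}
for a real function $u$ of $t\in\R$ and $x=(x_1,y)\in\R\times\R^{d-1}$. Throughout, $d\in\{2,3\}$, $\pa_j=\pa_{x_j}$, $e_1=(1,0)$ and $(f,g)=\int fg$. The equation models ion-acoustic waves in a magnetized plasma \cite{ZK}. Its flow preserves the mass $\int u^2$ and the energy $\int(\frac12|\nabla u|^2-\frac13u^3)$, and commutes with the scaling $u\mapsto\lambda^2u(\lambda^3t,\lambda x)$ and with $(t,x)\mapsto(-t,-x)$.

The Cauchy problem is globally well-posed in $H^k(\R^d)$ for every integer $k\ge0$. This follows from the work of Faminskii \cite{Fa} and Kinoshita \cite{Ki} for $d=2$, and of Molinet and Pilod \cite{MP} and Herr and Kinoshita \cite{HK} for $d=3$.

\subsection{The elliptic problem}
Let $Q\in H^1$ be the positive radial solution of $-\Delta Q+Q-Q^2=0$, see \cite{BL,Kw}. It is smooth, and it is $O(e^{-|x|})$ together with all its derivatives. With $Q_c(x)=cQ(\sqrt c\,x)$, the solitons of \eqref{ZK} are the functions $Q_c(x-cte_1-x_0)$. We set
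\[
\cL_c=-\Delta+c-2Q_c,\qquad \Lambda Q_c=\pa_cQ_c,
\]
and omit the index when $c=1$. Then $\cL_c\Lambda Q_c=-Q_c$ and $(Q_c,\Lambda Q_c)>0$. By \cite{We,Kw}, the kernel of $\cL$ is spanned by the $\pa_jQ$, and
\begin{equation}\label{coer}
(\cL f,f)\gtrsim\|f\|_{H^1}^2\quad\text{if }f\perp Q,\pa_1Q,\dots,\pa_dQ .
\end{equation}

\subsection{Statement of the results}
By scaling and translation it is enough to consider data near $Q$. De Bouard \cite{deB} proved that $Q$ is orbitally stable. A solution starting near $Q$ therefore stays near $Q_{c(t)}(\cdot-\rho(t))$, where $c(t)$ and $\rho(t)$ are the modulation parameters of Lemma \ref{mod} below. C\^ote, Mu\~noz, Pilod and Simpson proved the following.

\begin{theorem*}[{\cite[Theorem 1.1]{CMPS}}]
Let $d=2$ and $\beta>0$. If $\|u_0-Q\|_{H^1}$ is small enough, there is $c_+$ close to $1$ such that, as $t\to+\infty$,
\[
\|u(t)-Q_{c_+}(\cdot-\rho(t))\|_{H^1(x_1>\beta t)}\to0,\qquad \rho'(t)\to c_+e_1 .
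\]
\end{theorem*}

Asymptotic stability for $d=3$ is due to Farah, Holmer, Roudenko and Yang \cite{FHRY}, and Pilod and Valet \cite{PV} treated sums of solitons in both dimensions. These results rest on compactness arguments. They give no rate, and they locate the soliton only up to $o(t)$.

Our first result gives the rate. Set
\[
\mu_k(R)=\|u_0-Q\|_{H^k(x_1>R)},\qquad k=0,1 .
\]
These tails tend to zero as $R\to+\infty$ for every $u_0\in H^1$.

\begin{theorem}[Asymptotic stability with the optimal rate]\label{T1}
Let $0<\alpha<\beta<1$. There are $\ep_0,\kappa,C>0$ with the following property. Assume $\|u_0-Q\|_{H^1}\le\ep\le\ep_0$ and put $\cR_k(t)=\mu_k(\alpha t)+\ep e^{-\kappa t}$. Then $c(t)$ has a limit $c_+$ with $|c_+-1|\le C\ep$, and for $t\ge0$ and $k=0,1$,
\begin{gather}
\|u(t)-Q_{c_+}(\cdot-\rho(t))\|_{H^k(x_1>\beta t)}+|\rho'(t)-c_+e_1|\le C\cR_k(t),\label{T1a}\\
\int_t^\infty\big(|c'|+|\rho'-ce_1|^2\big)\,ds\le C\cR_0(t)^2.\label{T1b}
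\end{gather}
If moreover $0<\mu_1(R)\le C_0\mu_0(2R)$ for some $C_0$ and all large $R$, then for large $t$ the norm in \eqref{T1a} lies between two positive multiples of $\mu_0(t)$.
\end{theorem}

The main result says that \eqref{T1b} contains every restriction on the asymptotic motion of the soliton.

\begin{definition}
A curve $\gamma:[0,\infty)\to\R^d$ is \emph{admissible with speed} $c_+>0$ if
\begin{equation}\label{adm}
\gamma(t)=x_0+\int_0^t\big(c_*(s)e_1+h_*(s)\big)\,ds+o(1)\quad\text{as }t\to+\infty,
\end{equation}
where $x_0\in\R^d$, $h_*\in L^2((0,\infty);\R^d)$, and $c_*$ is a real function of bounded variation on $[0,\infty)$ with limit $c_+$.
\end{definition}

\begin{theorem}[Classification of the trajectories]\label{T2}
\emph{(i)} Let $\|u_0-Q\|_{H^1}$ be small enough. If $u(t,\cdot+\gamma(t))\rightharpoonup Q_{c_+}$ in $L^2$ as $t\to+\infty$, for some curve $\gamma$ and some $c_+\ge\frac12$, then $\gamma$ is admissible with speed $c_+$.

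\emph{(ii)} Conversely, let $\gamma$ be admissible with speed $c_+$, and let $\beta,\ep>0$. There is a solution of \eqref{ZK} whose initial datum is within $\ep$ in $H^1$ of a translate of $Q_{c_+}$, and such that
\[
\|u(t)-Q_{c_+}(\cdot-\gamma(t))\|_{H^1(x_1>\beta t)}\to0\quad\text{as }t\to+\infty .
\]
\end{theorem}

\begin{remark}
For $d=2$, the curves given for large $t$ by
\[
\big(t\pm t/\log t,\ \sqrt t/\log t\big)\qquad\text{and}\qquad\big(t,\ t^{1/3}\sin\log t\big)
\]
are soliton trajectories. The curves $(t,\sqrt{t/\log t})$ and $(t,\sin\sqrt t)$ are not, although their velocities tend to $e_1$. The transverse displacement is always $o(\sqrt t)$.
\end{remark}

The last result identifies the decay that forces convergence to a single traveling wave.

\begin{theorem}[Convergence of the position]\label{T3}
\emph{(i)} In Theorem \ref{T1}, assume that $\int_1^\infty\mu_0(R)R^{-1/2}dR<\infty$. Then $\rho(t)-c_+te_1$ has a limit $x_+$, and
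\[
\|u(t)-Q_{c_+}(\cdot-c_+te_1-x_+)\|_{H^1(x_1>\beta t)}\to0 .
\]

\emph{(ii)} Let $m:[1,\infty)\to(0,\infty)$ be nonincreasing, with limit zero, and such that $\int_1^\infty m(R)R^{-1/2}dR=\infty$. There are data arbitrarily close to $Q$ in $H^1$ for which $\mu_0\le m$ on $[1,\infty)$, $\int_{x_1>0}x_1u_0^2<\infty$, and $\rho_1(t)-c_+t\to+\infty$.
\end{theorem}

\begin{remark}
Thus $\int_{x_1>0}x_1^su_0^2<\infty$ ensures convergence of the position if $s>1$, and not if $s=1$.
\end{remark}

\begin{remark}
The proofs use the linear Liouville theorems of \cite{CMPS,FHRY}, stated in Section \ref{S2}. The published proofs of those theorems include a numerical verification of a spectral condition; see also \cite{HR}. No further numerical input is needed here. We do not describe the solution in the region $x_1<\beta t$.
\end{remark}

For generalized KdV equations, convergence of the position was obtained in weighted spaces by Pego and Weinstein \cite{PW} and Mizumachi \cite{Mi1}. Martel and Merle proved it under the assumption $\int_{x>0}x^2u_0^2<\infty$ in \cite{MM2}. In \cite{MM1} they established integrated local decay in the energy space, and used a train of small solitons to build a KdV solution for which $\rho(t)-t$ grows like $\sqrt{\log t}$. These are the closest precedents for our results.

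\medskip
{\bf About the proofs. Comparison with previous results.}
Theorem \ref{T1} adapts one-dimensional techniques. We turn the Liouville theorems into exponential decay in the weighted spaces of \cite{PW}. We then split the perturbation into a small solution $w$ of \eqref{ZK} and a remainder which decays exponentially on the right. This splitting is due to Mizumachi \cite{Mi2}, and was applied to KdV by Mizumachi and Tzvetkov \cite{MT}. The monotonicity formulas for the perturbation, and the treatment of $\rho_1'-c$ as a time derivative in Section \ref{S5}, follow \cite{MM2}.

The main new argument is the proof of Theorem \ref{T2}(ii). We steer the soliton by wave packets, which are inserted into $w$ while solving backward in time. No information on the long time behavior of $w$ is needed beyond the conservation laws. A packet shifts the soliton at first order in its amplitude, and changes its speed at second order. The key point is that this quadratic effect takes both signs. We prove it by an exact computation in the long wave limit, which uses the transverse variables in an essential way. (Related non-decaying profiles occur in the blow-up analysis of \cite{CLY}.) Brouwer's theorem then adjusts the packets so that all nonlinear errors cancel exactly.

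\medskip
Section \ref{S2} contains the linear theory. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}. A persistence property is proved in Appendix \ref{App}.

\section{Linear decay in weighted spaces}\label{S2}

Fix $a=\frac1{10}$. For $k\in\mathbb Z$ define the spaces $X^k_\pm$, $Y$ and $Y^1$ by the norms
\[
\|f\|_{X_\pm^k}=\|e^{\pm ax_1}f\|_{H^k},\quad \|f\|_Y=\|e^{-a|x_1|}f\|_{L^2},\quad \|f\|_{Y^1}=\|f\|_Y+\|\nabla f\|_Y ,
\]
and write $X_\pm=X_\pm^0$. Note that $X_\pm\subset Y$ and that $\pa_1$ is injective on $X_\pm^k$. Since $a<1$, convolution with the Bessel kernel inverts $1-\Delta$ on all these spaces. Let
\[
A=\pa_1\cL,\qquad A_0=\pa_1(1-\Delta),\qquad \cN=\operatorname{span}\{\Lambda Q,\pa_1Q,\dots,\pa_dQ\}.
\]
We have $A\Lambda Q=-\pa_1Q$ and $A\pa_jQ=0$. The projection onto $\cN$ along $\{Q,\nabla Q\}^\perp$ is
\[
Pf=\frac{(f,Q)}{(Q,\Lambda Q)}\Lambda Q+\sum_j\frac{(f,\pa_jQ)}{\|\pa_jQ\|_{L^2}^2}\pa_jQ .
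\]

\begin{theorem*}[Linear Liouville property]
If $\eta\in C(\R;H^2)$ solves $\pa_t\eta=A\eta$ and is bounded in $X_+^2\cap X_-^2$, then $\eta(t)\in\cN$ for all $t$.
\end{theorem*}

For $d=2$ this is contained in \cite[Theorem 1.3]{CMPS}. For $d=3$, \cite[Lemma 2.14]{FHRY} states that $f\equiv0$ if $\pa_tf-Af\in\cN$, $f\perp Q^2,\nabla Q$, and $\langle x_1\rangle^{1/2}f\in L^\infty(\R;H^2)$. Since $(\Lambda Q,Q^2)>0$, it applies to $\eta(t)$ minus a suitable element of $\cN$.

\subsection{Exponential decay modulo $\cN$}
The operator $e^{ax_1}A_0e^{-ax_1}$ is a Fourier multiplier whose symbol has real part
\begin{equation}\label{symb}
-a(1-a^2+|\xi|^2+2\xi_1^2)\le-\tfrac a2(1+|\xi|^2).
\end{equation}
Hence the unitary group $S_0(t)=e^{tA_0}$ extends to $X_+$ for $t>0$, with operator norms $\|S_0(t)\|\le e^{-at/2}$ and $\|S_0(t)\pa_1\|\lesssim t^{-1/2}$. Solutions of $\pa_tz=A_0z+f$ satisfy
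\begin{equation}\label{en0}
\frac d{dt}\|z\|_{X_+}^2+\frac a2\|z\|_{X_+^1}^2\lesssim\|f\|_{X_+^{-1}}^2 .
\end{equation}
The same holds in $X_-$ backward in time. The equation
\[
S(t)=S_0(t)-2\int_0^tS_0(t-s)\,\pa_1\big(Q\,S(s)\,\cdot\,\big)\,ds
\]
defines a strongly continuous semigroup $S(t)=e^{tA}$ on $X_+$.

\begin{proposition}\label{semi}
There is $b\in(0,a/8]$ such that $\|(1-P)S(t)\|_{X_+\to X_+}\lesssim e^{-2bt}$ for $t\ge0$.
\end{proposition}

\begin{proof}
We work with complex scalars. For $s>0$, the map $f\mapsto S_0(s)\pa_1(Qf)$ is Hilbert-Schmidt on $X_+$, and it is norm continuous in $s$. So $S(t)-S_0(t)$ is compact, and $S$ is quasi-compact. By \cite[Theorem V.3.7]{EN}, $X_+$ is then the direct sum of two closed invariant subspaces. On the first one $S(t)$ decays exponentially. The second one, $U\supset\cN$, has finite dimension, and the eigenvalues of $A|_U$ have nonnegative real part.

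It suffices to prove $U=\cN$. Otherwise $A$ has an eigenvector in $U/\cN$, that is,
\[
\phi\in X_+\setminus\cN,\qquad A\phi-\lambda\phi\in\cN,\qquad\re\lambda\ge0 .
\]
By \eqref{symb}, $\phi\in X_+^k$ for all $k$. If $\lambda\ne0$, then $A-\lambda$ is invertible on $\cN$, so we may assume $A\phi=\lambda\phi$. Put $g=\cL\phi$. In each case below we reach the contradiction $\phi\in\cN$.

\smallskip
\noindent\textit{Case $\lambda=0$.} Write $\pa_1g=r_0\Lambda Q+\sum_jr_j\pa_jQ$. Pairing with $Q$ gives $r_0=0$. Adding a multiple of $\Lambda Q$ to $\phi$, we may assume $r_1=0$. For $j\ge2$, pairing with $\int_{-\infty}^{x_1}\pa_jQ\in X_-$ gives
\[
0=-(g,\pa_jQ)=\frac{r_j}2\int\Big(\int\pa_jQ\,dx_1\Big)^2dy ,
\]
so $r_j=0$. Thus $g=0$, and $\phi=(1-\Delta)^{-1}(2Q\phi)\in H^2$ lies in $\ker\cL$.

\smallskip
\noindent\textit{Case $\re\lambda>0$.} Here $\phi=-2\int_0^\infty e^{-\lambda t}S_0(t)\pa_1(Q\phi)\,dt$ belongs to every $H^k$. We have $\lambda(\phi,Q)=0$ and $\re\lambda\,(\cL\phi,\bar\phi)=\re(\pa_1g,\bar g)=0$. By \eqref{coer}, $\phi\in\ker\cL$.

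\smallskip
\noindent\textit{Case $\re\lambda=0$, $\lambda\ne0$.} From $\pa_1g=\lambda\phi$ we get $\pa_1|g|^2=-2\re\operatorname{div}(\pa_1g\,\nabla\bar\phi)$. Hence
\[
J(x_1)=\int\big(|g|^2+2\re(\pa_1g\,\pa_1\bar\phi)\big)dy
\]
is constant. It vanishes, because $e^{2ax_1}J$ is integrable. We integrate $J$ against $\chi=(e^{2ax_1}+\delta e^{-2ax_1})^{-1}$, where $\delta>0$, and use $\pa_1g=(1-\Delta)\pa_1\phi-2\pa_1(Q\phi)$. This gives
\[
\int\chi\big(|g|^2+2|\nabla\pa_1\phi|^2\big)+\int(2\chi-\chi'')|\pa_1\phi|^2=4\re\int\chi\,\pa_1(Q\phi)\,\pa_1\bar\phi\lesssim\|\phi\|_{X_+^1}^2
\]
uniformly in $\delta$. As $|\chi''|\le4a^2\chi$, letting $\delta\to0$ yields $g\in X_-$. Then $\phi=(1-\Delta)^{-1}(g+2Q\phi)\in X_+^2\cap X_-^2$. The Liouville property, applied to $\re(e^{\lambda t}\phi)$, gives $\phi\in\cN$.
\end{proof}

\subsection{The modulated linear flow}
Define $\ell=(\ell_1,\dots,\ell_d)$, $K$ and $B$ by
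\[
\ell_j(f)=\frac{(f,\cL\pa_1\pa_jQ)}{\|\pa_jQ\|_{L^2}^2},\qquad Kf=-2\pa_1(Qf)+\ell(f)\cdot\nabla Q-Pf,\qquad B=A_0+K .
\]
The operator $K$ is bounded from $Y$ to $X_+^{-1}$ and from $Y^1$ to $X_+$. Since $PAf=-\ell(f)\cdot\nabla Q$, we have $B=(1-P)A-P$. As $A\cN\subset\cN$, it follows that
\begin{equation}\label{B}
PB=-P,\qquad e^{tB}=(1-P)S(t)+e^{-t}P,\qquad\|e^{tB}\|_{X_+\to X_+}\lesssim e^{-2bt}.
\end{equation}
A positive $C^1$ function $\omega(t)$ is called \emph{slow} if $|\omega'|\le2b\omega$. For $I=[s_0,s_1]$ we set
\[
\|z\|_{\pm,\omega}^2=\sup_I\omega\|z\|_{X_\pm}^2+\int_I\omega\|z\|_{X_\pm^1}^2dt .
\]

\begin{corollary}\label{lin}
Let $\omega$ be slow. If $z\in C(I;X_+)$ solves $\pa_tz=Bz+f$, then
\[
\|z\|_{+,\omega}^2\lesssim\omega(s_0)\|z(s_0)\|_{X_+}^2+\int_I\omega\|f\|_{X_+^{-1}}^2dt .
\]
If $z\in C(I;X_-)$ solves $\pa_tz=A_0z+f$, the same estimate holds with $-$ in place of $+$ and $s_1$ in place of $s_0$. The constants do not depend on $I$ or $\omega$.
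\end{corollary}

\begin{proof}
For $A_0$, in either time direction, multiply \eqref{en0} by $\omega$ and integrate. For $B$, let $\pa_tz_1=A_0z_1+f$ with $z_1(s_0)=z(s_0)$. Then $z-z_1=\int_{s_0}^te^{(t-s)B}Kz_1(s)\,ds$. By \eqref{B} and Young's inequality, $\int\omega\|z\|_{X_+}^2\lesssim\int\omega\|z_1\|_{X_+^1}^2$. It remains to apply the estimate for $A_0$ to $z$, with source $Kz+f$.
\end{proof}

\section{Proof of the quantitative stability result}\label{S3}

\subsection{Modulation and splitting of the perturbation}

\begin{lemma}\label{mod}
Let $\|u_0-Q\|_{H^1}\le\ep$ with $\ep$ small. There are unique $C^1$ functions $c$ and $\rho$ such that $\eta(t)=u(t,\cdot+\rho(t))-Q_{c(t)}$ satisfies
\[
\eta\perp Q_c,\nabla Q_c,\qquad|c-1|+\|\eta\|_{H^1}+|\rho(0)|\lesssim\ep .
\]
With $h=\rho'-ce_1$, we have
\begin{equation}\label{par}
h=\ell(\eta)+O(\ep\|\eta\|_Y),\qquad c'=\frac{(\eta^2,\pa_1Q)}{(Q,\Lambda Q)}+O(\ep\|\eta\|_Y^2).
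\end{equation}
If a sequence of such data converges in $L^2$, the parameters converge locally uniformly to those of the limit.
\end{lemma}

\begin{proof}
Existence and uniqueness follow from orbital stability and the implicit function theorem, as in \cite[Lemma 3.1]{CMPS}. The equation of $\eta$ is
\begin{equation}\label{eta}
\pa_t\eta=\pa_1(\cL_c\eta-\eta^2)+h\cdot\nabla(Q_c+\eta)-c'\Lambda Q_c .
\end{equation}
Differentiating the orthogonality relations, we obtain
\begin{gather*}
c'\,(Q_c-\eta,\Lambda Q_c)=(\eta^2,\pa_1Q_c),\\
h_j\|\pa_jQ_c\|_{L^2}^2=(\eta,\cL_c\pa_1\pa_jQ_c)+O\big(\|\eta\|_Y(\|\eta\|_Y+|h|+|c'|)\big),
\end{gather*}
which gives \eqref{par}. The last assertion follows from Ascoli's theorem, the continuity of the flow in $L^2$, and uniqueness.
\end{proof}

\begin{lemma}\label{split}
Let $u$ be as in Lemma \ref{mod}. Let $w$ solve \eqref{ZK} on $I=[s_0,s_1]$ with $\sup_I\|w\|_{H^1}\le\ep$, and set
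\[
W(t)=w(t,\cdot+\rho(t)),\qquad v=\eta-W .
\]
Let $\omega$ be slow. The following holds if $\ep$ is below an absolute constant.

\emph{(a)} If $v(s_0)\in X_+$, then $\pa_tv=Bv+KW+E_+$, where
\[
\|E_+\|_{X_+^{-1}}\lesssim\ep\big(\|v\|_{X_+^1}+\|W\|_Y\big),\qquad
\|v\|_{+,\omega}^2\lesssim\omega(s_0)\|v(s_0)\|_{X_+}^2+\int_I\omega\|W\|_Y^2dt .
\]

\emph{(b)} If $W(s_1)\in X_-$, then $\pa_tW=A_0W+E_-$, where
\[
\|E_-\|_{X_-^{-1}}\lesssim\ep\|W\|_{X_-^1},\qquad\|W\|_{-,\omega}^2\lesssim\omega(s_1)\|W(s_1)\|_{X_-}^2 .
\]
Part \emph{(b)} remains true if $\rho$ is any Lipschitz path with $|\rho'-e_1|\le\ep$.
\end{lemma}

\begin{proof}
By Lemma \ref{pers}, $v$ in (a) and $W$ in (b) belong to $C(I;X_\pm)\cap L^2(I;X^1_\pm)$, with the corresponding sign. Put
\begin{equation}\label{g}
g=-2\pa_1(Q_c\eta)+h\cdot\nabla Q_c-c'\Lambda Q_c .
\end{equation}
From \eqref{ZK} and \eqref{eta},
\begin{align*}
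E_-&=(\rho'-e_1)\cdot\nabla W-\pa_1(W^2),\\
E_+&=(\rho'-e_1)\cdot\nabla v-\pa_1\big((\eta+W)v\big)+g-K\eta .
\end{align*}
The orthogonality relations and \eqref{par} give $\|g-K\eta\|_{X_+^{-1}}\lesssim\ep\|\eta\|_Y$. Moreover $\|f_1f_2\|_{X_\pm}\lesssim\|f_1\|_{H^1}\|f_2\|_{X_\pm^1}$, because $H^1\subset L^4$. This proves the bounds on $E_\pm$. We then apply Corollary \ref{lin} and absorb the terms of order $\ep$.
\end{proof}

\subsection{Monotonicity}
Let $\sigma\in(0,\frac12]$. Choose $\nu\in(0,b]$ with $8\nu^2\le\sigma$, and let $\psi(s)=(1+e^{-\nu s})^{-1}$. Then
\begin{equation}\label{psi}
\tfrac\nu4e^{-\nu|s|}\le\psi'(s)\le\nu\psi(s),\qquad|\psi''|\le\nu\psi',\qquad|\psi'''|\le\nu^2\psi' .
\end{equation}
In particular $\psi(s+s')\le e^{\nu|s'|}\psi(s)$. For $k=0,1$, set
\[
z=u-Q_c(\cdot-\rho),\qquad\cM_k(t,R)=\int\psi(x_1-R)\big(z^2+k|\nabla z|^2\big)(t,x)\,dx .
\]

\begin{proposition}\label{mono}
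If $\ep$ is small depending on $\sigma$, then for all $R\in\R$, $t\ge0$ and $k=0,1$,
\begin{equation}\label{main}
\cM_k(t,R+\sigma t)+\int_0^\infty\psi(\rho_1(s)-R-\sigma s)\|\eta(s)\|_{Y^1}^2ds\lesssim_\sigma\cM_k(0,R).
\end{equation}
\end{proposition}

\begin{proof}
By approximation we may assume $u_0\in H^\infty$. Let $\pa_tf+\pa_1(\Delta f+f^2)=p$, let $\Psi=\Psi(t,x_1)$, and write $\Psi'=\pa_1\Psi$ and $e(f)=|\nabla f|^2-\frac23f^3$. Integration by parts gives
\begin{align}
\frac d{dt}\int\Psi f^2={}&\int(\pa_t\Psi+\Psi''')f^2-\int\Psi'\Big(|\nabla f|^2+2(\pa_1f)^2-\frac43f^3\Big)+2\int\Psi fp,\label{mass}\\
\frac d{dt}\int\Psi e(f)={}&\int\pa_t\Psi\,e(f)-\int\Psi'\Big((\Delta f+f^2)^2+2|\nabla\pa_1f|^2-4f(\pa_1f)^2\Big)\label{energy}\\
&+\int\Psi'''(\pa_1f)^2+2\int\Psi(\nabla f\cdot\nabla p-f^2p).\notag
\end{align}
For a weight $\chi(x_1)>0$ with $|\chi'|\le\chi$, the embedding $H^1\subset L^4$ gives
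\begin{equation}\label{sob}
\int\chi|f_1|f_2^2\lesssim\|f_1\|_{L^2}\int\chi\big(f_2^2+|\nabla f_2|^2\big).
\end{equation}
The function $\omega(t)=\psi(\rho_1(t)-R-\sigma t)$ is slow.

Let $w$ solve \eqref{ZK} with $w(0)=z(0)$. The conservation laws give $\|w(t)\|_{H^1}\lesssim\ep$. We apply \eqref{mass} to $w$, with
\[
\Psi=\psi(x_1-R-\sigma t)\,\psi(x_1-\rho_1(t)).
\]
By \eqref{psi} and $\rho_1'\ge\sigma$,
\[
\pa_t\Psi\le-\sigma\Psi',\quad|\Psi''|\le2\nu\Psi',\quad|\Psi'''|\le4\nu^2\Psi',\quad\Psi'\ge\tfrac\nu4\,\omega(t)e^{-2\nu|x_1-\rho_1(t)|}.
\]
Using \eqref{sob}, we get $\frac d{dt}\int\Psi w^2\le-\frac\sigma4\int\Psi'(w^2+|\nabla w|^2)$. Therefore $\int_0^\infty\omega\|W\|_{Y^1}^2\lesssim\cM_0(0,R)$. Since $v(0)=0$, Lemma \ref{split}(a) yields
\begin{equation}\label{loc}
\int_0^\infty\omega\|\eta\|_{Y^1}^2dt\lesssim\cM_0(0,R).
\end{equation}

Next take $\Psi=\psi(x_1-R-\sigma t)$ and $f=z$. The source is $p=g(\cdot-\rho)$, with $g$ given by \eqref{g}. By \eqref{sob}, the terms not involving $p$ have a nonpositive sum, both in \eqref{mass} and in the sum of \eqref{mass} and \eqref{energy}. Among the terms involving $p$, the only one with second derivatives of $z$ is a multiple of
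\[
\int\Psi\,Q_c(\cdot-\rho)\,\pa_1|\nabla z|^2=-\int\pa_1\big(\Psi\,Q_c(\cdot-\rho)\big)|\nabla z|^2 .
\]
We have $\Psi\le\omega e^{\nu|x_1-\rho_1|}$. So \eqref{par}, \eqref{sob} and the decay of $Q_c$ show that all the terms involving $p$ are $O(\omega\|\eta\|_{Y^1}^2)$. Finally, $\int\Psi(z^2+e(z))$ is comparable to $\cM_1(t,R+\sigma t)$ by \eqref{sob}. Integrating in time and using \eqref{loc}, we obtain \eqref{main}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
The function $z(0)-(u_0-Q)$ and its gradient are $O(\ep e^{-|x|/2})$, and $\psi(s)\le e^{\nu s}$. Hence
\begin{equation}\label{tail}
\cM_k(0,R)\lesssim\mu_k(R')^2+\ep^2e^{-\nu(R-R')},\qquad0\le R'\le R .
\end{equation}
Take $\sigma=(\beta-\alpha)/2$, $R=(\beta-\sigma)t$ and $R'=\alpha t$. Let $2\kappa=\min\{\nu\sigma,a(1-\beta)\}$, and let $\ep_0$ be so small that $\rho_1'\ge(1+\beta)/2$. Then $\rho_1(s)-R-\sigma s\ge-1$ for $s\ge t$, and \eqref{main} gives
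\begin{equation}\label{zrate}
\|z(t)\|_{H^k(x_1>\beta t)}^2+\int_t^\infty\|\eta\|_{Y^1}^2ds\lesssim\cR_k(t)^2 .
\end{equation}
With \eqref{par}, this proves \eqref{T1b}. In particular $c$ converges and $|c(t)-c_+|\lesssim\cR_0(t)^2$. Also
\[
|h(t)|\lesssim\|\eta(t)\|_Y\lesssim\|z(t)\|_{L^2(x_1>\beta t)}+\ep e^{-a(\rho_1(t)-\beta t)}\lesssim\cR_0(t),
\]
and \eqref{T1a} follows.

Now assume $0<\mu_1(R)\le C_0\mu_0(2R)$ for large $R$. Then $\mu_0$ decays at most polynomially, and $\mu_k(\lambda R)$ is comparable to $\mu_0(R)$ for each fixed $\lambda>0$. This gives the upper bound. For the lower bound let $R=Lt$, with $L\ge2$ and $t$ large. By \eqref{main} and \eqref{tail}, used with $(2R,R)$ in place of $(R,R')$,
\[
\|u(s)\|_{H^1(x_1>3R)}\lesssim\mu_0(R)\qquad\text{for }0\le s\le t .
\]
Apply \eqref{mass} to $u$, with a cutoff which increases from $0$ at $x_1=3R$ to $1$ at $x_1=4R$. We find, with constants independent of $L$,
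\[
\mu_0(R)^2\lesssim\|u_0\|_{L^2(x_1>4R)}^2\le\|u(t)\|_{L^2(x_1>3R)}^2+CL^{-1}\mu_0(R)^2 .
\]
Fixing $L$ large gives $\|u(t)\|_{L^2(x_1>3R)}\gtrsim\mu_0(t)$. The soliton is exponentially small in this region, so the lower bound follows. \qed

\section{Classification of the trajectories}\label{S4}

Theorem \ref{T2} rests on the following exact interpolation result.

\begin{proposition}\label{steer}
There are $T,\ep_1,C>0$ with the following property. Let $I_n=[2nT,(2n+2)T]$ for $n\ge0$. If $\theta_n^*\in\R$ and $r_n^*\in\R^d$ satisfy
\[
\sum_{n\ge0}\big(|\theta_n^*|+|r_n^*|^2\big)\le\ep^2\le\ep_1^2,
\]
then there is a solution with $\|u_0-Q\|_{H^1}\le C\ep$, $c(0)=1$, $\rho(0)=0$, and
\begin{equation}\label{goal}
\int_{I_n}c'\,dt=\theta_n^*,\qquad\int_{I_n}h\,dt=r_n^*\qquad\text{for all }n\ge0 .
\end{equation}
\end{proposition}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{T2}]
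(i) By \eqref{T1b}, $\rho$ is admissible with speed $c_\infty=\lim c$. By \eqref{zrate}, $\eta(t)\rightharpoonup0$. Now
\[
u(t,\cdot+\gamma)=Q_c(\cdot+\gamma-\rho)+\eta(t,\cdot+\gamma-\rho).
\]
If $|\gamma-\rho|\to\infty$ along a sequence of times tending to infinity, then $\|Q_{c_+}\|_{L^2}\le\sup_t\|\eta(t)\|_{L^2}$. This is impossible for small perturbations, since $c_+\ge\frac12$. Every limit point $x_0$ of $\gamma-\rho$ satisfies $Q_{c_\infty}(\cdot+x_0)=Q_{c_+}$. Hence $c_\infty=c_+$ and $\gamma-\rho\to0$.

(ii) By scaling we may assume $c_+=1$, and we may also assume $\beta<1$. Replacing $(c_*,h_*)$ by $(1,0)$ on a long initial interval changes only $x_0$ in \eqref{adm}. So we may assume that $c_*(0)=1$ and that $\Var c_*+2T\|h_*\|_{L^2}^2$ is as small as we wish. Apply Proposition \ref{steer} with
\[
\theta_n^*=c_*((2n+2)T)-c_*(2nT),\qquad r_n^*=\int_{I_n}h_*\,dt .
\]
Then $c=c_*$ at the times $2nT$. Using \eqref{T1b}, we get $c\to1$ and
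\[
\int_0^\infty|c-c_*|\,dt\le2T(\Var c+\Var c_*)<\infty .
\]
The function $\int_0^t(h-h_*)$ vanishes at the times $2nT$ and has its derivative in $L^2$, so it tends to zero. Thus $\rho-\gamma$ converges. Translate $u$ so that the limit is zero. The conclusion follows from Theorem \ref{T1}, used with $\beta/2$ before translating.
\end{proof}

\subsection{Linear response to a wave packet}
For $\phi\in C_c^\infty(\R^d)$ define
\[
W_\phi(t)=\mathbf 1_{t<0}\,S_0(t)\phi,\qquad v_\phi(t)=\int_{-\infty}^te^{(t-s)B}KW_\phi(s)\,ds+\mathbf 1_{t>0}\,e^{tB}\phi ,
\]
and $\eta_\phi=W_\phi+v_\phi$. At $t=0$, $W_\phi$ jumps by $-\phi$ and $v_\phi$ jumps by $\phi$. By \eqref{symb} and \eqref{B},
\begin{equation}\label{resp}
\|W_\phi(t)\|_{X_-^1}+\|v_\phi(t)\|_{X_+}\lesssim e^{-2b|t|}\big(\|\phi\|_{X_-^1}+\|\phi\|_{X_+}\big).
\end{equation}
In view of \eqref{par}, the leading effects of the packet on the position and on the speed are
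\[
\Sigma(\phi)=\int_\R\ell(\eta_\phi)\,dt\in\R^d,\qquad\Gamma(\phi)=\frac1{(Q,\Lambda Q)}\int_\R(\eta_\phi^2,\pa_1Q)\,dt\in\R .
\]
They can be prescribed independently.

\begin{lemma}\label{packet}
There is a continuous map $\Phi$ from $\R\times\R^d$ to a finite-dimensional subspace of $C_c^\infty(\R^d)$ such that
\[
\Gamma(\Phi(\theta,r))=\theta,\qquad\Sigma(\Phi(\theta,r))=r,\qquad\|\Phi(\theta,r)\|_{L^2}\lesssim|\theta|^{1/2}+|r| .
\]
\end{lemma}

\begin{proof}
We use the following functions of $y$, whose pairings are taken in $L^2(\R^{d-1})$:
\[
q=\int\phi\,dx_1,\qquad F=\int Q\,dx_1,\qquad G=\int\Lambda Q\,dx_1=\tfrac12(F+y\cdot\nabla_yF).
\]
Note that $G(0)>0$. Let $\Pi$ be the orthogonal projection onto $\operatorname{span}\{\pa_jF:j\ge2\}$, and let $D=(1-\Delta_y)^{-1}$.

\step1{The map $\Sigma$ is onto.}
Let $\overline W\in X_-$ and $\overline v\in X_+$ be the time integrals of $W_\phi$ and $v_\phi$. Set $Z=\overline W+\overline v$ and $r=\Sigma(\phi)=\ell(Z)$. Integrating the equations of $W_\phi$ and $v_\phi$ in time gives
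\[
A_0\overline W=\phi,\qquad A_0\overline v+KZ=-\phi .
\]
Thus $BZ=0$, and $PZ=0$ by \eqref{B}. Since $\pa_1$ is injective on $X_\pm^k$, it follows that
\[
(1-\Delta)\overline W=\int_{-\infty}^{x_1}\phi,\qquad(1-\Delta)\overline v-2QZ=\int_{x_1}^\infty(\phi+r\cdot\nabla Q).
\]
Adding these identities, we get
\begin{equation}\label{Z}
\cL Z=q+\int_{x_1}^\infty r\cdot\nabla Q .
\end{equation}
Pair \eqref{Z} with $\Lambda Q$ and with $\pa_jQ$ for $j\ge2$. The left side gives zero in each case, because $(Z,Q)=0$. By parity,
\begin{equation}\label{shift}
r_1=\frac{(q,G)}{(Q,\Lambda Q)},\qquad r_j=-2\,\frac{(q,\pa_jF)}{\|\pa_jF\|_{L^2}^2}\quad(j\ge2).
\end{equation}
The functions $G,\pa_2F,\dots,\pa_dF$ are nonzero and pairwise orthogonal. So $\Sigma$ is onto. Moreover $\Sigma(\phi)=0$ whenever $q=0$.

\step2{A flux identity.}
By \eqref{shift}, the right side of \eqref{Z} tends to $q_+=q$ as $x_1\to+\infty$ and to $q_-=q-2\Pi q$ as $x_1\to-\infty$. Let $\chi(x_1)$ be smooth, equal to $0$ for $x_1<0$ and to $1$ for $x_1>1$. Set
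\[
Z_0=Z-\chi Dq_+-(1-\chi)Dq_- .
\]
Then $(1-\Delta)Z_0-2QZ$ is a Schwartz function, so $Z_0\in H^k$ for all $k$ by induction.

Multiply $\pa_1\cL Z=-r\cdot\nabla Q$ by $Z$, integrate over $|x_1|<R$, and let $R\to\infty$. The right side contributes nothing, since $PZ=0$. For the left side we use $-2\int Z\pa_1(QZ)=-(Z^2,\pa_1Q)$ and
\[
\int Z\,\pa_1(1-\Delta)Z\,dy=\frac12\,\pa_1\!\int\big(Z^2+|\nabla Z|^2-2Z\pa_1^2Z\big)dy .
\]
The result is
\begin{equation}\label{flux}
(Z^2,\pa_1Q)=\tfrac12(Dq_+,q_+)-\tfrac12(Dq_-,q_-)=2\big(D\Pi q,(1-\Pi)q\big).
\end{equation}
The self-adjoint operator $D$ has no eigenvalue on $L^2(\R^{d-1})$. It therefore cannot preserve the finite-dimensional range of $\Pi$. Choose $p$ in this range with $\tilde p=(1-\Pi)Dp\ne0$. At $q=p\pm\tilde p$ the right side of \eqref{flux} equals $\pm2\|\tilde p\|_{L^2}^2$. By density, $(Z^2,\pa_1Q)$ takes both signs as $\phi$ ranges over $C_c^\infty$.

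\step3{The form $\Gamma$ takes both signs on the kernel of $\Sigma$.}
The linear version of \eqref{mass}, with $\Psi=\psi(x_1-t)$, gives $\int_\R\|S_0(t)\phi\|_{Y^1}^2dt\lesssim\|\phi\|_{L^2}^2$. By Duhamel's formula for $e^{tB}\phi$,
\[
\eta_\phi(t)=S_0(t)\phi+\int_{-\infty}^te^{(t-s)B}KS_0(s)\phi\,ds\qquad\text{for all }t\ne0 .
\]
This formula extends $\phi\mapsto\eta_\phi$ to a bounded map from $L^2$ to $L^2(\R;Y)$, which satisfies $\eta_{S_0(-s)\phi}(t)=\eta_\phi(t-s)$. So $\Gamma$ extends to a continuous quadratic form on $L^2$.

For $\phi\in C_c^\infty$ let $\phi^L=L^{-1/2}\int_0^LS_0(-s)\phi\,ds$. By \eqref{resp} and dominated convergence,
\[
(Q,\Lambda Q)\,\Gamma(\phi^L)=\iint\Big(1-\frac{|t-t'|}L\Big)_+\big(\eta_\phi(t)\eta_\phi(t'),\pa_1Q\big)\,dt\,dt'\longrightarrow(Z^2,\pa_1Q)
\]
as $L\to\infty$. By Step 2, $\Gamma$ takes both signs on $L^2$. It then takes both signs on the dense subspace $\pa_1C_c^\infty$, on which $\Sigma$ vanishes.

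\step4{Definition of $\Phi$.}
Choose $\Gamma$-orthogonal functions $\phi_\pm\in\pa_1C_c^\infty$ with $\Gamma(\phi_\pm)=\pm1$. Choose a linear map $r\mapsto\phi_r\in C_c^\infty$ with $\Sigma(\phi_r)=r$. After subtracting multiples of $\phi_\pm$, each $\phi_r$ is $\Gamma$-orthogonal to $\phi_+$ and $\phi_-$. With $s_\pm=\max(\pm s,0)$, the map
\[
\Phi(\theta,r)=\phi_r+\big(\theta-\Gamma(\phi_r)\big)_+^{1/2}\phi_++\big(\theta-\Gamma(\phi_r)\big)_-^{1/2}\phi_-
\]
has the required properties.
\end{proof}

\subsection{Proof of Proposition \ref{steer}}
We first achieve \eqref{goal} for $0\le n<N$, and then let $N\to\infty$. We choose $T$ large, and then $\ep_1$ small depending on $T$. Implicit constants do not depend on $T$, $N$ or $\ep$. Put $t_n=(2n+1)T$ for $n\ge0$, $t_{-1}=0$, and
\[
\delta_n=\sup_{m\ge0}2^{-|n-m|}\big(|\theta_m^*|^{1/2}+|r_m^*|\big).
\]
Then $\sum\delta_n^2\lesssim\ep^2$ and $\frac12\delta_n\le\delta_{n+1}\le2\delta_n$.

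Let $\mathcal K$ be the compact convex set of all $(\theta_n,r_n,x^n)_{0\le n<N}\in(\R\times\R^d\times\R^d)^N$ such that
\[
|\theta_n|\le2\delta_n^2,\quad|r_n|\le2\delta_n,\quad|x^0-Te_1|\le1,\quad|x^n-x^{n-1}-2Te_1|\le1\ \ (n\ge1).
\]
Given a point of $\mathcal K$, write $\Phi_n=\Phi(\theta_n,r_n)$. Define $w$ backward in time as follows. It vanishes for $t>t_{N-1}$, it solves \eqref{ZK} between the times $t_n$, and
\[
w(t_n^-)=w(t_n^+)+\Phi_n(\cdot-x^n),\qquad0\le n<N .
\]

\step1{Bounds on $w$.}
Let $\tilde\rho$ be the piecewise affine path with $\tilde\rho(0)=0$, $\tilde\rho(t_n)=x^n$ for $0\le n<N$, and $\tilde\rho'=e_1$ after $t_{N-1}$. Then $|\tilde\rho'-e_1|\le1/T$. Set $\widetilde W(t)=w(t,\cdot+\tilde\rho(t))$. We claim that
\begin{equation}\label{wb}
\|w(t)\|_{H^1}^2\lesssim\sum_{m\ge n}\delta_m^2,\qquad\|\widetilde W(t)\|_{X_-}\lesssim e^{-b(t_n-t)}\delta_n\qquad(t_{n-1}<t<t_n).
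\end{equation}
We prove by descending induction on $n$ that $\|\widetilde W(t_n^+)\|_{X_-}\le\delta_n$, and that $\int w^2$ and $\int(w^2+e(w))$ are at most $C_1\sum_{m>n}\delta_m^2$ at time $t_n^+$. This is trivial for $n=N-1$.

Assume it for some $n$. The packet $\Phi_n$ is supported in a fixed ball and is $O(\delta_n)$ in $C^2$. On that ball, $\widetilde W(t_n^+)$ is $O(\delta_n)$ in $L^2$. Using $(\nabla\widetilde W,\nabla\Phi_n)=-(\widetilde W,\Delta\Phi_n)$, we see that both functionals jump by at most $C_1\delta_n^2$, for an absolute constant $C_1$. They are constant on $(t_{n-1},t_n)$. As the mass is small, the second one is comparable to $\|w\|_{H^1}^2$. This gives the first bound in \eqref{wb}.

The second bound follows from Lemma \ref{split}(b) with $\omega=e^{2b(t_n-t)}$. For $n\ge1$ it implies $\|\widetilde W(t_{n-1}^+)\|_{X_-}\le Ce^{-2bT}\delta_n\le\delta_{n-1}$, which closes the induction.

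\step2{A fixed point.}
Let $u$ be the solution of \eqref{ZK} with
\[
u_0=Q+(1-P)w(0).
\]
Then $\|u_0-Q\|_{H^1}\lesssim\ep$, $c(0)=1$ and $\rho(0)=0$. For $\ep_1$ small, $|\rho'-e_1|\le1/(2T)$. Set $\hat\theta_n=\int_{I_n}c'$ and $\hat r_n=\int_{I_n}h$. Consider the map
\[
\theta_n\mapsto\pi_n(\theta_n^*+\theta_n-\hat\theta_n),\qquad r_n\mapsto\tilde\pi_n(r_n^*+r_n-\hat r_n),\qquad x^n\mapsto\rho(t_n),
\]
where $\pi_n$ and $\tilde\pi_n$ are the nearest point projections onto $\{|\theta|\le2\delta_n^2\}$ and $\{|r|\le2\delta_n\}$. It sends $\mathcal K$ into itself. It is continuous, by well-posedness and Lemma \ref{mod}. Brouwer's theorem gives a fixed point, with which we work from now on. It suffices to prove
\begin{equation}\label{err}
|\hat\theta_n-\theta_n|\le\delta_n^2,\qquad|\hat r_n-r_n|\le\delta_n .
\end{equation}
Indeed, the projections then act as the identity, and the fixed point equations become $\hat\theta_n=\theta_n^*$ and $\hat r_n=r_n^*$.

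\step3{Comparison with the linear response.}
Let $W=w(\cdot+\rho)$ and $v=\eta-W$. Since $x^n=\rho(t_n)$ and $\eta$ is continuous, at time $t_n$ the function $W$ jumps by $-\Phi_n$ and $v$ jumps by $\Phi_n$. Also $|\rho-\tilde\rho|\le2$ on $[0,t_{N-1}]$, so \eqref{wb} holds with $W$ in place of $\widetilde W$. Together with Lemma \ref{split}(b) on each half of $I_n$, this gives
\begin{equation}\label{Wb}
\|W\|_{L^2(I_n;X_-^1)}\lesssim\delta_n,\qquad\|W(t_n+T)\|_{X_-}+\|W\|_{L^2((t_n,t_n+T);X_-)}\lesssim e^{-bT}\delta_n .
\end{equation}
We claim that
\begin{equation}\label{vb}
\|v(2nT)\|_{X_+}\lesssim e^{-bT}\delta_n,\qquad\|v\|_{L^2(I_n;X_+^1)}\lesssim\delta_n .
\end{equation}
The first bound holds for $n=0$, because $v(0)=-Pw(0)$. Suppose $\|v(2nT)\|_{X_+}\le\delta_n$. Lemma \ref{split}(a) with $\omega=1$, on each half of $I_n$, gives the second bound and $\|v(t_n^+)\|_{X_+}\lesssim\delta_n$. Apply it again on the second half, now with $\omega=e^{2b(t-t_n-T)}$. By \eqref{Wb} we get $\|v((2n+2)T)\|_{X_+}\le Ce^{-bT}\delta_n\le\delta_{n+1}$. This proves \eqref{vb} by induction.

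On $I_n$, define
\[
W^\sharp(t)=W(t)-W_{\Phi_n}(t-t_n),\qquad v^\sharp(t)=v(t)-v_{\Phi_n}(t-t_n).
\]
These functions have no jump, and they solve
\[
\pa_tW^\sharp=A_0W^\sharp+E_-,\qquad\pa_tv^\sharp=Bv^\sharp+KW^\sharp+E_+ .
\]
By \eqref{resp}, \eqref{Wb} and \eqref{vb},
\[
\|W^\sharp(t_n+T)\|_{X_-}+\|v^\sharp(t_n-T)\|_{X_+}\lesssim e^{-bT}\delta_n,\qquad\|E_\pm\|_{L^2(I_n;X_\pm^{-1})}\lesssim\ep\delta_n .
\]
Corollary \ref{lin}, applied first to $W^\sharp$ and then to $v^\sharp$, yields
\[
\|\eta-\eta_{\Phi_n}(\cdot-t_n)\|_{L^2(I_n;Y)}\lesssim(e^{-bT}+\ep)\delta_n .
\]
We insert this in \eqref{par}, and use \eqref{resp} for the times $|t-t_n|>T$. Since $\Gamma(\Phi_n)=\theta_n$ and $\Sigma(\Phi_n)=r_n$, we obtain
\[
|\hat\theta_n-\theta_n|\lesssim(e^{-bT}+\ep)\delta_n^2,\qquad|\hat r_n-r_n|\lesssim\sqrt T\,(e^{-bT}+\ep)\delta_n .
\]
This implies \eqref{err} for $T$ large and then $\ep_1$ small.

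\step4{The limit $N\to\infty$.}
Denote by $w^N$ and $u_0^N$ the objects just constructed. Let $0\le\chi\le1$ be smooth on $\R^d$, equal to $0$ for $|x|\le1$ and to $1$ for $|x|\ge2$. Between the jumps, integration by parts gives
\[
\Big|\frac d{dt}\int\chi(x/R)(w^N)^2\Big|\lesssim R^{-1}\|w^N\|_{H^1}^2\qquad(R\ge1).
\]
Fix $n$. For $R$ large, independently of $N$, the packets inserted before time $2nT$ are supported in $|x|\le R$. By \eqref{wb},
\[
\int_{|x|>2R}w^N(0)^2\lesssim\sum_{m\ge n}\delta_m^2+\frac{nT}R .
\]
So $(u_0^N)$ is bounded in $H^1$ and tight in $L^2$. A subsequence converges in $L^2$ to some $u_0$ with $\|u_0-Q\|_{H^1}\lesssim\ep$. The integrals in \eqref{goal} are continuous under locally uniform convergence of $(c,\rho)$. By Lemma \ref{mod}, the solution with datum $u_0$ satisfies \eqref{goal} for every $n$. \qed

\section{Convergence of the position}\label{S5}

In this section we prove Theorem \ref{T3}.

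\subsection{The sufficient condition}
By \eqref{T1b} and the Cauchy-Schwarz inequality,
\[
\int_{2^j}^{2^{j+1}}|\rho'-c_+e_1|\,dt\lesssim2^{j/2}\cR_0(2^j)+2^j\cR_0(2^j)^2 .
\]
Since $\mu_0$ is nonincreasing, the hypothesis gives $\sum_j2^{j/2}\cR_0(2^j)<\infty$. So $\rho'-c_+e_1$ is integrable, and (i) follows from \eqref{T1a}.

\subsection{Optimality}
For symmetric data the shift can be read off the initial datum. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Set $\chi_R=\chi(x_1/R)$.

\begin{lemma}\label{phase}
Let $u_0$ be close to $Q$ in $H^1$, even in $y$, and such that $\int_{x_1>0}x_1u_0^2<\infty$. Let $\zeta=\int_{-\infty}^{x_1}\Lambda Q_{c_+}$. Then, as $R\to+\infty$,
\[
(Q_{c_+},\Lambda Q_{c_+})\big(\rho_1(R)-c_+R\big)=(\eta(0),\zeta\chi_R)+O(1).
\]
\end{lemma}

\begin{proof}
By uniqueness, $\rho=(\rho_1,0)$. The moment condition gives $\mu_0\in L^2(0,\infty)$ and $\mu_0(R)\lesssim R^{-1/2}$. Hence $c-c_+\in L^1$ by \eqref{T1b}. Moreover, \eqref{main}, \eqref{tail} and \eqref{zrate} give
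\begin{equation}\label{far}
\sup_{t\ge0}\|\eta(t)\|_{L^2(x_1>R)}+\|\eta(R)\|_{L^2(x_1>-R/4)}\lesssim R^{-1/2}.
\end{equation}
Write $\pa_1(\zeta\chi_R)=\Lambda Q_{c_+}+E_R$. The function $E_R$ is supported in $x_1\ge R$, and $\|E_R\|_{H^2}\lesssim R^{-1/2}$. Let $J(t)=(\eta(t),\zeta\chi_R)$. By \eqref{eta},
\[
J'=-\big(\cL_c\eta-\eta^2+h_1(Q_c+\eta),\,\Lambda Q_{c_+}+E_R\big)-c'(\Lambda Q_c,\zeta\chi_R).
\]
We have $(\cL_c\eta,\Lambda Q_c)=-(\eta,Q_c)=0$. With \eqref{par} and \eqref{far}, this gives
\[
J'=-(Q_{c_+},\Lambda Q_{c_+})(\rho_1'-c_+)+O\big(\|\eta\|_Y^2+|c-c_+|+R^{-1}\big).
\]
The integral of the error over $[0,R]$ is bounded. Finally, $\|\zeta\chi_R\|_{L^2}\lesssim R^{1/2}$, and $\zeta$ is exponentially small in $L^2(x_1<-R/4)$. So $J(R)=O(1)$ by \eqref{far}, and the lemma follows.
\end{proof}

We now prove (ii). For $j\ge0$ let $m_j=m(2^{j+1})$ and $p_j=2^{j/2}(m_j^2-m_{j+1}^2)^{1/2}$. Then
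\[
2^{k/2}m_k\le\sum_{j\ge k}2^{(k-j)/2}p_j .
\]
The left side is not summable in $k$, so $\sum p_j=\infty$. Put $\tilde p_j=\min(p_j,1)$ and $b_j=\tilde p_j/(1+\sum_{i\le j}\tilde p_i)$. Then $0\le b_j\le p_j$, and the Abel-Dini theorem gives $\sum b_j=\infty$ and $\sum b_j^2<\infty$.

Take a nonzero $\varphi\in C_c^\infty(1,2)$ with $\varphi\ge0$. Since $G(0)>0$, there is an even $q\in C_c^\infty(\R^{d-1})$ such that $\int q(y)\Lambda Q_c(x)\,dx>0$ for all $c$ near $1$. For small $\ep>0$ let
\[
u_0=Q+\ep f(x_1)q(y),\qquad f(x_1)=\sum_{j\ge0}b_j2^{-j}\varphi(2^{-j}x_1).
\]
Then $\|u_0-Q\|_{H^1}\lesssim\ep$ and $\int x_1f^2\lesssim\sum b_j^2<\infty$. For $2^k\le R<2^{k+1}$,
\[
\mu_0(R)^2\lesssim\ep^2\sum_{j\ge k}2^{-j}p_j^2=\ep^2m_k^2\le\ep^2m(R)^2 ,
\]
so $\mu_0\le m$ if $\ep$ is small.

The function $\eta(0)$ differs from $\ep(fq)(\cdot+\rho(0))$ by an exponentially decaying function. Also $\int\zeta(x_1,y)q(y)\,dy$ has a positive limit as $x_1\to+\infty$. Since $f\ge0$ and $\int f=\infty$, we get $(\eta(0),\zeta\chi_R)\to+\infty$. By Lemma \ref{phase}, $\rho_1(t)-c_+t\to+\infty$. \qed

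\appendix

\section{Persistence of one-sided exponential decay}\label{App}

\begin{lemma}\label{pers}
Let $u$ and $w$ be $H^1$ solutions of \eqref{ZK} on $I=[s_0,s_1]$, and let $f=u-w$. If $f(s_0)\in X_+$, then $f\in C(I;X_+)\cap L^2(I;X_+^1)$. If $f(s_1)\in X_-$, then $f\in C(I;X_-)\cap L^2(I;X_-^1)$.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first assertion. With $V=u+w$, we have $\pa_tf=A_0f-\pa_1((1+V)f)$.

Assume first that the data at time $s_0$ are in $C_c^\infty$. For $\chi=e^{2ax_1}/(1+\delta e^{2ax_1})$ with $\delta>0$,
\[
\frac d{dt}\int\chi f^2+\int\chi'|\nabla f|^2\le\int(\chi'''+\chi'V-\chi\pa_1V)f^2\lesssim(1+\|V\|_{W^{1,\infty}})\int\chi f^2 .
\]
Gronwall's lemma and $\delta\to0$ give $f\in L^\infty(I;X_+)\cap L^2(I;X_+^1)$. We may now use \eqref{en0}, together with
\[
\|Vf\|_{X_+}^2\lesssim\|V\|_{L^6}^2\|f\|_{X_+}\|f\|_{X_+^1}.
\]
This bounds both norms of $f$ in terms of $\|f(s_0)\|_{X_+}$, $|I|$ and $\sup_I\|V\|_{H^1}$ only.

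In general, approximate $w(s_0)$ in $H^1$ and $f(s_0)$ in $H^1\cap X_+$ by test functions. The bounds pass to the limit, by continuity of the flow. The source $\pa_1((1+V)f)$ then lies in $L^2(I;X_+^{-1})$, and Duhamel's formula with \eqref{symb} gives continuity in $X_+$.
\end{proof}

\end{document}
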